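\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\numero}[1]{\refstepcounter{section}
\begin{center}{\bf \thesection .\ #1}\end{center}\nopagebreak}
\newcommand{\subnumero}[1]{\begin{center}{\em #1}\end{center}\nopagebreak}
\newcommand{\eop}{\hfill $\Box$\medskip}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\cc}{{\bf C}}
\newcommand{\pp}{{\bf P}}
\newcommand{\Oo}{{\cal O}}
\newcommand{\Hh}{{\cal H}}
\newcommand{\Nn}{{\cal N}}
\newcommand{\Bb}{{\cal B}}
\newcommand{\one}{{\bf 1}}
\newcommand{\bb}{{\bf b}}
\newcommand{\delbar}{\overline{\partial}}
\newcommand{\Eb}{\overline{E}}
\newcommand{\Gb}{\overline{G}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
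\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Purity and polarization for variations of twistor structure}

This paper is about the polarization hypothesis in Simpson's theorem on
twistor cohomology. We weaken the hypothesis, and then prove a converse to the
theorem.

A {\em mixed twistor structure} \cite{MTS} is a vector bundle on $\pp^1$ with a
filtration $W$ whose $k$-th graded piece is {\em pure of weight $k$}, that is,
a sum of copies of $\Oo(k)$. Let $U$ be a Zariski open subset of a compact
K\"ahler manifold or a projective variety $X$, and let $E$ be a variation of
mixed twistor structure (VMTS) on $X$. Simpson constructs a filtered sheaf
$\Hh^i(U,E)$ on $\pp^1$. His theorem (\cite{MTS}, Theorems 4.1, 5.1 and 5.2)
says that if $E$ is graded-polarizable, this is a mixed twistor structure on the
cohomology of the underlying local system. (Polarizability is not repeated in
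the statements of 5.1 and 5.2, but it is used in their proofs.)

The theorem has since been extended to twistor ${\cal D}$-modules by Sabbah and
Mochizuki \cite{Sabbah} \cite{MTM} \cite{MochL2}. There are versions for
homotopy types and for Hilbert space coefficients by Pridham \cite{Pridham1}
\cite{Pridham2}, and for deformation rings by Bakker, Brunebarbe and Tsimerman
\cite{BBT}. All of these keep the polarization, as does the theorem of Deligne
and Zucker \cite{Zucker} which they generalize. But the sheaves $\Hh^i(U,E)$ are
defined without it, so one can ask whether it is needed.

In \S 2 we define {\em $n$-sectorial} variations, for which the hermitian metric
is replaced by a sesquilinear form with numerical range in a sector.

\medskip
\noindent
{\bf Theorem A} {\em In dimension at most $n$, Simpson's theorem holds for all
$U$ as soon as the graded pieces of $E$ are $n$-sectorial. Polarizable
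variations are $n$-sectorial, and every simple polarizable variation with
non-nilpotent Higgs field is a limit of $n$-sectorial variations which are not
polarizable.}
\medskip

For one $U$, and a small deformation along which no cohomology jumps, such a
conclusion would follow from semicontinuity. The point here is that the same $E$
works for all $U$.

So the naive converse of Simpson's theorem is false. However, a theory of
weights needs a class of coefficients which is closed under tensor product and
complex conjugation. The conjugate $\Eb$ is the pullback of $E$ by the antipodal
involution of $\pp^1$. Our main result says that no such class can be larger
than the polarizable one.

\medskip
\noindent
{\bf Theorem B} {\em Let $E$ be a pure variation of twistor structure on a
smooth projective variety $X$ of dimension at least two. Then $E$ is polarizable
if and only if $\Hh^i(U,E^{\otimes k}\otimes\Eb{}^{\otimes l})$ is a mixed
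twistor structure for all $i,k,l$ and all Zariski open $U\subset X$. If $E$ is
semisimple it suffices to test $E\otimes\Eb$. In any dimension one may use
smooth projective curves mapping to $X$ in place of the open subsets.}
\medskip

No bilinear form on $E$ is given at the start. Both the form and its positivity
are deduced from the splitting types of some bundles on $\pp^1$. This identifies
the graded-polarizable variations as the largest possible domain for the
``meta-theorem'' of \cite{MTS}. It also gives a converse to the theorem of
Deligne and Zucker for variations of Hodge structure, which I have not found in
the literature. The nearest earlier question is Simpson's, whether harmonic
bundles are singled out by a reality condition among sections of the
Deligne-Hitchin space \cite{SantaCruz}. They are not \cite{Heller}, and Theorem
B offers a cohomological test instead.

The proof of Theorem B has two steps. On a curve, the Laplacian of
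$E\otimes\Eb$ satisfies a maximum principle for hermitian matrices. For simple
$E$ it therefore has a Perron-Frobenius eigenvalue, and this eigenvalue vanishes
exactly when $E$ is polarizable. If it doesn't vanish, we move the branch points
of a covering until an eigenvalue crosses zero, and at the crossing the
cohomology is impure. The use of positivity in $E\otimes\Eb$ recalls Rankin's
method as it appears in \cite{Weil2}, \S 1.5. The analytic tools are classical:
the Krein-Rutman theorem, the maximum principle for tensors \cite{Hamilton}, and
homogenization in perforated domains \cite{RauchTaylor} \cite{CM}.

Two limitations should be stated. We don't characterize the individual
variations for which Simpson's theorem holds: Theorem A is only a sufficient
condition. And as in \cite{MTS}, our coefficients always extend to the
compactification.

The sections are as follows.

{\em \S 1---Variations without polarization:}
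definitions, harmonic sections on curves, and a Lefschetz theorem.

{\em \S 2---Cohomology with sectorial coefficients:}
proof of Theorem A.

{\em \S 3---The principal eigenvalue:}
a spectral criterion for polarizability.

{\em \S 4---The sign of a branched covering:}
a mod $2$ invariant, and coverings on which it takes both values.

{\em \S 5---Purity implies polarizability:}
proof of Theorem B, and the Hodge case.

{\em Notations:} manifolds are connected. We use homogeneous coordinates
$\lambda,\mu$ on $\pp^1$, and $t=\lambda/\mu$. Brackets of operators are graded
commutators.

\numero{Variations without polarization}

Pure variations of twistor structure of any weight are twists of those of weight
zero, which we call simply {\em variations}. By the proof of \cite{MTS}, Lemma
3.1, a variation on a complex manifold is a $C^\infty$ bundle $E$ with operators
$$
D'=\partial+\beta,\qquad D''=\delbar+\theta,\qquad
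(D')^2=(D'')^2=[D',D'']=0 .
$$
Here $\nabla=\partial+\delbar$ is a connection, and $\theta$ and $\beta$ are
endomorphism-valued forms of types $(1,0)$ and $(0,1)$. The equations say that
$\nabla_t:=\nabla+t^{-1}\theta+t\beta$ is flat for all $t\in\cc^{\ast}$. They
are preserved by {\em rescaling} $(\theta,\beta)$ to $(s\theta,s^{-1}\beta)$.

Morphisms are bundle maps commuting with $\nabla$, $\theta$ and $\beta$. They
have constant rank, so variations form an abelian category whose objects have
finite length. It has tensor products, duals and a unit $\one$. A section is
{\em parallel} if it is killed by $D'$ and $D''$.

The {\em conjugate} $\Eb$ is the conjugate bundle with the conjugate connection,
and with $(\theta,\beta)$ replaced by $(-\overline\beta,-\overline\theta)$. This
is the variation $\sigma^{\ast}E$ of \cite{MTS}. A {\em polarization} is a
hermitian metric preserved by $\nabla$ for which $\beta=\theta^{\ast}$. Its
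inverse is the same thing as a positive definite parallel section of
$E\otimes\Eb$. Polarizable variations are semisimple, and they are closed under
sums, subquotients, tensor products and conjugation.

On a compact K\"ahler manifold $Y$, the sheaf $\Hh^k(Y,E)$ is the $k$-th
cohomology sheaf of the {\em twistor complex}
$$
\big(A^{k}(Y,E)\otimes\Oo(k),\ \lambda D'+\mu D''\big)_{k\geq 0},
$$
whose local sections are holomorphic families of smooth forms. We say that $E$
{\em has pure cohomology} on $Y$ if each $\Hh^k(Y,E)$ is pure of weight $k$.

\subnumero{Harmonic sections}

Let $C$ be a compact Riemann surface. In a coordinate $z=x+iy$ write
$\theta=a\,dz$ and $\beta=b\,d\overline z$, and let $\rho\,dx\,dy$ be a fixed
real analytic area form. Averaging $D'D''$ and $-D''D'$ on a section $u$ gives
\begin{equation}\label{P}
D'D''u=\tfrac14\rho\,Pu\;dz\wedge d\overline z,\qquad
\rho P:=\nabla_x^2+\nabla_y^2-2(ab+ba).
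\end{equation}
The operator $P$ is elliptic of index zero. We call $u$ {\em harmonic} if
$Pu=0$.

\begin{lemma}\label{harmonic}
If $E$ has pure cohomology on $C$, then every harmonic section of $E$, and hence
of any subvariation of $E$, is parallel.
\end{lemma}
{\em Proof:}
Twist the twistor complex by $\Oo(-2)$. The only cohomology of its terms over
$\pp^1$ is $H^1(A^0\otimes\Oo(-2))=A^0$ and $H^0(A^2\otimes\Oo)=A^2$. Since
$$
(\lambda D'+\mu D'')\frac{u}{\lambda\mu}=\frac{D'u}{\mu}+\frac{D''u}{\lambda},
$$
the differential $d_2$ between them is $\pm D'D''$. So the first hypercohomology
group is the space of harmonic sections. By the other spectral sequence its
dimension is at most $h^1(\Hh^0(-2))+h^0(\Hh^1(-2))$. By purity this number is
$h^0(\Hh^0)$, the dimension of the space of parallel sections.
\eop

\begin{lemma}\label{analytic}
In a local $\nabla_1$-flat frame on $C$, the coefficients of $\nabla$, $\theta$
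and $\beta$ are real analytic.
\end{lemma}
{\em Proof:}
Over a disc choose frames $e_t$ for $|t|<2$ killed by $\delbar+t\beta$, and
$e'_t$ for $1/2<|t|\leq\infty$ killed by $\partial+t^{-1}\theta$, both
holomorphic in $t$. Compare each with a $\nabla_t$-flat frame. This writes the
transition matrix as the product of a matrix holomorphic in $(z,t)$ and one
holomorphic in $(\overline z,t)$. Treating $\overline z$ as an independent
variable gives a holomorphic family of bundles on $\pp^1$ over a bidisc. Along
the original disc these are the trivial bundles $E_z\otimes\Oo$. So the nearby
ones are trivial too, and their spaces of sections form a holomorphic bundle. A
local frame of it restricts to a frame of $E$ which is real analytic with
respect to the $e_t$. In this frame all of the $\nabla_t$ are real analytic, and
the lemma follows.
\eop

\subnumero{Restriction to a hypersurface}

Without a polarization a variation is not determined by its monodromy, so the
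following statement needs more than the topological Lefschetz theorem.

\begin{lemma}\label{lefschetz}
Let $E$ be a variation on a smooth projective variety $X$ of dimension at least
two. There is a $d_0$ such that, for every smooth hypersurface section $Y$ of
degree $d\geq d_0$, every subvariation and every parallel section of $E|_Y$
extends to $X$.
\end{lemma}
{\em Proof:}
Let $E_t$ be the holomorphic bundle $(E,\delbar+t\beta)$, and let $\Pic^\tau(X)$
be the compact group of line bundles with torsion Chern class. By duality and
Serre vanishing in a compact family, we may choose $d_0$ so that
\begin{equation}\label{serre}
H^i(X,\Nn^{-1}\otimes\textstyle\bigwedge^rE_t\otimes\Oo_X(-d))=0
\end{equation}
for $i=0,1$, all $r$, all $\Nn\in\Pic^\tau(X)$, $|t|\leq1$ and $d\geq d_0$. We
ask the same for $(E,\partial+t^{-1}\theta)$, $|t|\geq1$, on the conjugate
variety.

Let $G\subset E|_Y$ be a subvariation of rank $r$. As $\pi_1(Y)$ surjects onto
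$\pi_1(X)$, it extends to a $\nabla_t$-flat subbundle $G_t$ on $X$, depending
holomorphically on $t\in\cc^{\ast}$. The restriction map
$\Pic^\tau(X)\to\Pic^\tau(Y)$ is a finite covering of a closed subgroup. The
restriction of $\det G_t$ to $Y$ extends holomorphically across $t=0$, so the
class of $\det G_t$ does too. We obtain a holomorphic family of line bundles
$\Nn_t$ on $X$, for $t$ near $0$, whose restriction to $Y$ is the family
$\det(G,\delbar+t\beta)$.

By (\ref{serre}) the inclusions over $Y$ extend uniquely, and holomorphically in
$t$, to maps $\Nn_t\to\bigwedge^rE_t$. For $t\neq0$ the image is $\det G_t$, by
uniqueness. For $t=0$ the zero set misses the ample divisor $Y$, so it is
finite. The same argument applies at $t=\infty$.

Thus for $x$ outside a finite set, $t\mapsto G_t(x)$ extends to a holomorphic
map from $\pp^1$ to the Grassmannian of $E_x$, continuous in $x$. Its degree is
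zero for $x\in Y$, hence for all such $x$, so the map is constant. Therefore
$G_t$ is independent of $t$, and it is a subvariation.

For a parallel section $u$, apply this to the line spanned by $(u,1)$ in
$E\oplus\one$.
\eop

In particular, for large $d$, the restriction of a simple variation is simple.
Also, a polarization of $E|_Y$ extends to $X$, because a parallel section of
$E\otimes\Eb$ which is positive definite at one point is so everywhere.

\numero{Cohomology with sectorial coefficients}

An {\em $n$-sectorial form} on a variation $E$ is a smooth sesquilinear form
$h$, linear in the first variable and not necessarily hermitian, such that for
some constant $c\in\cc^{\ast}$,
\begin{equation}\label{compat}
\partial\, h(u,v)=h(\partial u,v)+h(u,\delbar v),\qquad
h(\beta u,v)=c\,h(u,\theta v),
\end{equation}
\begin{equation}\label{sector}
{\rm Re}\big(c^p\,h(e,e)\big)>0\quad\mbox{for all } e\neq0
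\mbox{ and } 0\leq p\leq n .
\end{equation}
A polarization is a hermitian form of this kind with $c=1$. We call a variation
{\em $n$-sectorial} if it is a direct sum of variations having such forms. This
property is preserved by pullback. A VMTS on $X$ is {\em graded $n$-sectorial}
if its graded pieces, twisted to weight zero, are $n$-sectorial. When $X$ is
singular we ask this on every smooth projective variety mapping to $X$.

\begin{theorem}\label{sectorial}
Let $X$ be a compact K\"ahler manifold or a projective variety, of dimension at
most $n$, and let $E$ be a graded $n$-sectorial VMTS on $X$ with underlying
local system $V$. Then for every Zariski open $U\subset X$ the filtered sheaf
$\Hh^i(U,E)$ is a mixed twistor structure on $H^i(U,V)$. It is functorial in $E$
and for morphisms of such pairs $(X,U)$.
\end{theorem}

\subnumero{Compact K\"ahler manifolds}

Let $(Y,\omega)$ be compact K\"ahler of dimension at most $n$, and let $E$ be a
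variation on $Y$ with an $n$-sectorial form. We show that $E$ has pure
cohomology.

Let $L_\omega$ and $\Lambda$ be the Lefschetz operators, and use the K\"ahler
identities of \cite{HBLS} as definitions:
$$
\delta'':=-i[\Lambda,D'],\qquad \delta':=i[\Lambda,D''],\qquad
\Delta:=[D'',\delta''].
$$
The Jacobi identity and the integrability equations give
$$
[D',\delta'']=[D'',\delta']=0,\qquad [D',\delta']=\Delta,\qquad
[\delta'',L_\omega]=iD'.
$$
Hence $\Delta$ commutes with $D'$, $D''$ and $L_\omega$. It preserves degree, so
it also commutes with $\Lambda$, $\delta'$ and $\delta''$. It has the principal
symbol of a Laplacian. The space of forms is therefore the direct sum of the
finite dimensional generalized kernel of $\Delta$ and a complement on which
$\Delta$ is invertible. The complement contributes nothing to the twistor
cohomology, because
$$
[\lambda D'+\mu D'',\delta'']=\mu\Delta,\qquad
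[\lambda D'+\mu D'',\delta']=\lambda\Delta .
$$
So it suffices to show that $D'$ and $D''$ vanish on the generalized kernel.

Write $u^p$ for the part of a form $u$ of holomorphic degree $p$, and put
$$
Q(u,v):=\sum_p c^p\int_Y\langle u^p,v^p\rangle_{h,\omega}.
$$
The first equation of (\ref{compat}) and the usual integration by parts give
$Q(-i[\Lambda,\partial]u,v)=Q(u,\delbar v)$. The second gives
$Q(-i[\Lambda,\beta]u,v)=Q(u,\theta v)$: the factor $c$ is absorbed because
$\theta$ raises $p$ by one. Thus $Q(\delta''u,v)=Q(u,D''v)$. By (\ref{sector})
we have $Q(u,u)\neq0$ for $u\neq0$. It follows that
\begin{equation}\label{disjoint}
\ker D''\cap\im\delta''=0,\qquad \ker\delta''\cap\im D''=0 ,
\end{equation}
in other words the two operators are disjoint in the sense of Kostant
\cite{Kostant}.

Suppose $\Delta u=0$. Then $D''\delta''D''u=0$, and (\ref{disjoint}) gives first
$\delta''D''u=0$ and then $D''u=0$. Now $D''\delta''u=0$, so $\delta''u=0$.
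Applying this also to $L_\omega u$ gives $D'u=0$.

Suppose in addition that $u=\Delta w=D''\delta''w+\delta''D''w$. The last term
is killed by $D''$, so it is zero. Then $u\in\ker\delta''\cap\im D''=0$. So the
generalized kernel is equal to the kernel, and
$\Hh^k(Y,E)=(\ker\Delta)^k\otimes\Oo(k)$.

\subnumero{Open and singular varieties}

The rest of the proof is Simpson's, provided we keep the dimensions at most $n$.
For a compact K\"ahler manifold $Z$ with a simple normal crossings divisor, the
filtered logarithmic complex of \cite{MTS}, \S 5 is defined for any VMTS. Its
graded pieces are sums of the twistor complexes of the $Gr^W_mE$ on the $k$-fold
intersections of components, shifted by $k$ and twisted by $\Oo(2k)$. If
$\dim Z\leq n$, we have just shown that their cohomology has the required
weights. So it is a mixed twistor complex, and its cohomology sheaves are mixed
twistor structures by \cite{MTS}, Lemma 5.3. This treats smooth $X$, after
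blowing up inside $X-U$.

For singular $X$, use the semisimplicial scheme attached to a cubical
hyperresolution of the pair $(X,X-U)$. Its components can be taken of dimension
at most $\dim X$ (\cite{GNPP}, Expos\'e I). The simplicial argument of
\cite{MTS}, \S 5 uses only the face maps, so it applies unchanged. Finite
diagrams of pairs have hyperresolutions with the same dimension bound. This
gives functoriality, and it links any two choices by morphisms of mixed twistor
structures which are bijective over $t=1$. Such morphisms are isomorphisms. This
proves Theorem \ref{sectorial}.
\eop

\subnumero{Examples}

On the trivial line bundle take $\nabla=d$, a nonzero holomorphic $1$-form
$\theta$, and $\beta=c\,\overline\theta$. If $|\arg c|<\pi/n$ then
$h(u,v)=c^{-n/2}u\overline v$ is an $n$-sectorial form. Unless $c$ is real and
positive, no rescaling of this variation is polarizable. The next proposition
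does the same in any rank, and completes the proof of Theorem A.

\begin{proposition}\label{deform}
Let $E$ be a simple polarizable variation on a compact K\"ahler manifold, and
fix $n$. There is a holomorphic family of $n$-sectorial variations $E(c)$, for
$c$ near $1$, with $E(1)=E$. If $\theta$ is not nilpotent, then for $c$ outside
a proper real analytic subset no rescaling of $E(c)$ is polarizable.
\end{proposition}
{\em Proof:}
Let $h_1$ be the polarization. For a smooth automorphism $g$ of $E$ put
$$
h:=h_1(g\,\cdot,\cdot),\qquad D'_{g,c}:=g^{-1}(\partial+c\,\theta^{\ast})g ,
$$
and keep $D''$. Then (\ref{compat}) holds and $(D'_{g,c})^2=0$. The expression
$\Lambda[D'_{g,c},D'']$ is holomorphic in $(g,c)$, and its trace integrates to
zero since $E$ has degree zero. Its derivative in $g$ at $(1,1)$ is a multiple
of the Laplacian of ${\rm End}(E)$, whose kernel and cokernel are the scalars.
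By the implicit function theorem in H\"older spaces it has a unique zero $g_c$
near $1$ with $\int\tr(g_c-1)=0$. This is smooth, and holomorphic in $c$.

Taking adjoints and using uniqueness gives $g_c^{\ast}=g_{\overline c}$. So for
real $c$ the form $h$ is a Hermitian-Yang-Mills metric on the Higgs bundle
$(E,\sqrt c\,\theta)$. The Chern classes vanish, so this metric is flat
(\cite{HBLS}, Theorem 1). After rescaling, this says $[D'_{g_c,c},D'']=0$. By
analytic continuation that equation holds for all $c$ near $1$. This defines
$E(c)$, and (\ref{sector}) holds near $c=1$.

The integral $e(c)$ of $i\Lambda\tr(\theta\wedge\beta)$ for $E(c)$ is
holomorphic in $c$. It is unchanged by rescaling, and it is real for a
polarizable variation. For real $c$ it is, up to a constant factor, the squared
$L^2$ norm of $\sqrt c\,\theta$ in its harmonic metric. This function is real
analytic on $(0,\infty)$, by the above construction applied at each point. It is
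unbounded if $\theta$ has a nonzero eigenvalue. So $e$ is not constant, and it
is real only on a proper real analytic subset.
\eop

\numero{The principal eigenvalue}

Let $E$ be a variation on a compact Riemann surface $C$. In a local frame we
write sections of $E\otimes\Eb$ as matrices $q$, and sections $\xi$ of
$E^{\ast}$ as row vectors. The fields $\theta$ and $\beta$ act on $q$ by
$aq-qb^{\ast}$ and $bq-qa^{\ast}$. Putting $m=ab+ba$, formula (\ref{P}) becomes
\begin{equation}\label{lindblad}
\rho Pq=\nabla_x^2q+\nabla_y^2q+4aqa^{\ast}+4bqb^{\ast}-2mq-2qm^{\ast}.
\end{equation}
We regard $P$ as a real operator on hermitian $q$. The next result is an
elliptic analogue of the Perron-Frobenius theorem for positive maps of matrix
algebras \cite{EHK}.

\begin{proposition}\label{perron}
Suppose $E$ is simple. Then $P$ has a largest real eigenvalue $\nu$, and it is
algebraically simple. We have $\nu\geq0$, with equality if and only if $E$ is
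polarizable.
\end{proposition}
{\em Proof:}

{\bf Step 1}\ \ We start with a Bochner formula. For $q>0$ let
$\eta=\tr(q^{-1}\nabla q)$, a real $1$-form on $C$. Computing at a point, in a
frame where $q=1$, we get from (\ref{lindblad})
\begin{equation}\label{bochner}
\rho\,\tr(q^{-1}Pq)=\partial_x\eta_x+\partial_y\eta_y
+|\nabla_xq|^2+|\nabla_yq|^2+4|a-b^{\ast}|^2 ,
\end{equation}
with Hilbert-Schmidt norms. The divergence term integrates to zero.

{\bf Step 2}\ \ Fix a smooth $q_0>0$. Take $\kappa$ so large that
$(\kappa-P)q_0>0$ and that $P$ has no real eigenvalue $\geq\kappa$. Then
$R=(\kappa-P)^{-1}$ is a compact operator on continuous hermitian sections. We
claim that it preserves the cone of semipositive ones.

Suppose $q$ is smooth with $(\kappa-P)q\geq0$, but $q$ is not semipositive. Let
$s>0$ be least such that $p=q+sq_0\geq0$. At some point there is a $\xi\neq0$
with $\xi p=0$. Extend $\xi$ by $\nabla$-parallel transport along rays. The
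function $\xi p\xi^{\ast}$ has a minimum at this point, so
$\xi(\nabla_x^2p+\nabla_y^2p)\xi^{\ast}\geq0$ there. By (\ref{lindblad}) we get
$\xi(Pp)\xi^{\ast}\geq0$, which contradicts $(\kappa-P)p>0$. The claim follows
by density.

Since $(\kappa-P)q_0$ is bounded above by a multiple of $q_0$, we have
$Rq_0\geq\epsilon q_0$ for some $\epsilon>0$. So the spectral radius $r$ of $R$
is positive. The Krein-Rutman theorem (\cite{Deimling}, Theorem 19.2) says that
a compact operator which preserves a closed cone with dense span, and has
positive spectral radius, has an eigenvector in the cone for that radius. Thus
there is a nonzero $q\geq0$ with $Pq=\nu q$, where $\nu=\kappa-1/r$. This $\nu$
is the largest real eigenvalue of $P$.

{\bf Step 3}\ \ We show that any such $q$ is positive definite. By Lemma
\ref{analytic} and ellipticity $q$ is real analytic, so its rank is constant on
a dense open set. On this set let $\xi$ be a smooth section of the null bundle
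of $q$. Differentiating $\xi q=0$ twice gives
$\xi(\nabla_x^2q)\xi^{\ast}=2(\nabla_x\xi)q(\nabla_x\xi)^{\ast}$, and similarly
for $y$. Then $\xi(Pq)\xi^{\ast}=0$ reads
$$
(\nabla_x\xi)q(\nabla_x\xi)^{\ast}+(\nabla_y\xi)q(\nabla_y\xi)^{\ast}
+2(\xi a)q(\xi a)^{\ast}+2(\xi b)q(\xi b)^{\ast}=0 .
$$
Each term vanishes, so the null bundle is a subvariation of $E^{\ast}$ over the
open set. By analyticity, the $\nabla_1$-flat local sections $\xi$ with
$\xi q=0$ form a local system on all of $C$. It extends the null bundle, so by
continuity it defines a subvariation. As $E$ is simple and $q\neq0$, this
subvariation is zero. So $q>0$ on a dense open set.

Now apply (\ref{bochner}) to $p_\epsilon=q+\epsilon q_0$, which satisfies
$Pp_\epsilon\leq\kappa p_\epsilon$. It shows that the Laplacian of
$\varphi_\epsilon=\log\det(q_0^{-1}p_\epsilon)$ is bounded above independently
of $\epsilon$. By Green's formula, $\varphi_\epsilon$ is bounded below by its
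mean value minus a constant. The mean values are bounded below, because the
logarithm of the nonzero real analytic function $\det q$ is locally integrable.
Letting $\epsilon\to0$ shows that $q>0$ everywhere.

{\bf Step 4}\ \ Suppose $q'$ were a hermitian eigenvector for $\nu$ not
proportional to $q$. Then some $q-sq'$ would be semipositive but not definite,
contrary to Step 3. The operator $R/r$ preserves the set
$\{p:-q\leq p\leq q\}$, so its powers are bounded and there is no Jordan block.
Thus $\nu$ is algebraically simple.

Integrating (\ref{bochner}) gives $\nu\geq0$, and shows that $q$ is parallel if
$\nu=0$. Conversely, suppose $q_1>0$ is parallel. Then $\kappa R$ fixes $q_1$,
so its powers are bounded in the same way. Hence $r=1/\kappa$ and $\nu=0$.
\eop

\numero{The sign of a branched covering}

Let $\bb$ be a bounded bilinear form on a real Hilbert space, which is the sum
of a coercive form ${\bf c}$ and a compact form. Viewing forms as maps to the
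dual, ${\bf c}^{-1}\bb$ is the identity plus a compact operator. If it is
invertible we call $\bb$ {\em nondegenerate}. Its {\em sign} is then $(-1)^j$,
where $j$ is the total algebraic multiplicity of the negative real eigenvalues
of ${\bf c}^{-1}\bb$. This is a Leray-Schauder degree, so it is constant in
continuous nondegenerate families. It doesn't depend on ${\bf c}$, since the
possible choices form a convex set. It is multiplicative in direct sums.

Let $F$ be a {\em real} variation on a compact Riemann surface $C$. By this we
mean a variation with an antilinear involution identifying it with
$\overline F$, as for example $F=E\otimes\Eb$. Then $P$ acts on real sections.
Choose a Euclidean metric and a metric connection $\nabla^0$ on the real bundle,
and write $-P=(\nabla^0)^{\ast}\nabla^0+Z$ with $Z$ of order at most one. On the
Sobolev space of sections with one derivative in $L^2$, put
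$$
\bb(u,v):=\int_C\langle\nabla^0u,\nabla^0v\rangle+\langle Zu,v\rangle .
$$
This form is nondegenerate exactly when $F$ has no nonzero harmonic section. In
that case its sign is independent of the choices. It is also constant along any
smooth path of curves with variations, as long as no harmonic section appears.

We consider three modified problems. We may add a term
$\int\psi\langle u,v\rangle$, with $\psi\geq0$ bounded. We may restrict to
sections vanishing on a finite union $K$ of disjoint closed discs (the
{\em Dirichlet problem} for $K$). Or we may twist by a unitary rank one local
system $L$ on the complement of a finite set. In the last case, sections
vanishing near any given finite set are dense, because points have capacity
zero. If $L$ is not real we use complex sections and speak only of
nondegeneracy.

There is one constant $\kappa$ making $\bb+\kappa\int\langle u,v\rangle$
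uniformly coercive in all of these problems. Let $R$ be the corresponding
solution operator. It is compact on $L^2(C,F)$, where we trivialize $L$
measurably. Nondegeneracy and sign are those of $1-\kappa R$. Say that a
sequence of problems {\em converges} if $R_j\to R$ in norm. If the limit is
nondegenerate, then so are all but finitely many terms, with the same sign. To
prove convergence it suffices to show that $R_jg_j\to Rg$ in $L^2$ whenever
$g_j\to g$ weakly.

We also use Kato's inequality $|d|u||\leq|\nabla^0u|$. It bounds $|u|$ in the
ordinary Sobolev space of $C$, hence in $L^4$, uniformly in the twist.

\subnumero{Holes}

\begin{lemma}\label{holes}
Suppose $P$ has a largest real eigenvalue $\nu$ on $F$, which is positive and
algebraically simple. Then there are unions of discs $K_+$ and $K_-$ whose
Dirichlet problems are nondegenerate, of signs $+1$ and $-1$.
\end{lemma}
{\em Proof:}
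Choose $K_+$ with complement of small area. The $L^4$ bound makes $R$ small in
norm, so the sign is $+1$.

For a constant $\psi>0$ slightly less than $\nu$, the operator $P-\psi$ is
invertible and has exactly one positive eigenvalue, counted with multiplicity.
So the problem with potential $\psi$ has sign $-1$. This remains true if $\psi$
is changed by a function small in $L^2$. We may therefore suppose that $\psi$
times the area form is $c_\alpha\,dx\,dy$ on each of finitely many disjoint
coordinate squares, with constants $c_\alpha>0$, and is zero elsewhere.

We approximate this problem by Dirichlet problems, following Cioranescu and
Murat \cite{CM}. Cut the square of index $\alpha$ into cells of side
$2\epsilon$. At the center of each cell put a disc of radius $r_\epsilon$, where
$$
2\pi/\log(\epsilon/r_\epsilon)=4\epsilon^2c_\alpha .
$$
Let $K_\epsilon$ be the union of these discs. Define $w_\epsilon$ to be $0$ on
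$K_\epsilon$, to be $\log(r/r_\epsilon)/\log(\epsilon/r_\epsilon)$ on the annuli
$r_\epsilon<r<\epsilon$, and to be $1$ elsewhere. Then $w_\epsilon\to1$ in
$L^2$. The forms $dw_\epsilon$ are bounded in $L^2$, so they tend weakly to
zero.

For a function $v$ vanishing on $K_\epsilon$, each cell contributes to
$\int\langle dw_\epsilon,dv\rangle$ the product of $4\epsilon^2c_\alpha$ and the
mean of $v$ over the circle $r=\epsilon$. By the trace and Poincar\'e
inequalities, this mean differs from the mean over the cell by at most a
constant times the $L^2$ norm of $dv$ on the cell. Summing,
\begin{equation}\label{strange}
\int\langle dw_\epsilon,dv\rangle=\int\psi v+O(\epsilon\|dv\|_{L^2}).
\end{equation}

Let $g_\epsilon\to g$ weakly and $u_\epsilon=R_\epsilon g_\epsilon$. Along a
subsequence $u_\epsilon$ has a limit $u$, weakly in the Sobolev space and
strongly in $L^2$. Test the equation for $u_\epsilon$ against $w_\epsilon\phi$
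with $\phi$ smooth. All terms pass to their evident limits, except the one
containing $dw_\epsilon$. That term is
$$
\int\big\langle dw_\epsilon,\ d\langle u_\epsilon,\phi\rangle
-\langle u_\epsilon,\nabla^0\phi\rangle\big\rangle ,
$$
and it tends to $\int\psi\langle u,\phi\rangle$ by (\ref{strange}). So $u$
solves the problem with potential $\psi$. Hence the problems converge, and we
take $K_-=K_\epsilon$ with $\epsilon$ small.
\eop

\subnumero{Branch points}

Many branch points spread over a disc act like a hole, while a small cluster
with trivial total monodromy has no effect.

\begin{lemma}\label{branch}
{\rm (i)} The Dirichlet problem for $K$ is a limit of problems twisted by the
sign local systems of branched double coverings of $C$.

{\rm (ii)} Let $\Sigma\subset C$ be finite. If $L_j\cong L$ outside
neighborhoods shrinking to $\Sigma$, then the problems twisted by $L_j$ converge
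to the one twisted by $L$.
\end{lemma}
{\em Proof:}
Let $u_j=R_jg_j$ with $g_j\to g$ weakly. For (ii), use the given isomorphisms to
identify the $L^2$ spaces. A subsequence of $u_j$ converges on compact sets
missing $\Sigma$ and the punctures of $L$, strongly in $L^2$ and weakly in the
Sobolev norm. By the $L^4$ bound it converges in $L^2(C)$. The limit has finite
energy and satisfies the equation against a dense set of test sections, so it is
$Rg$.

For (i), fill each disc of $K$ with an even number of square cells of side
$\epsilon_j\to0$, leaving a remainder whose area tends to zero. Let $L_j$ have
monodromy $-1$ around the center of each cell, and be trivial outside $K$. On a
punctured cell $L_j$ has no nonzero flat section. So compactness and scaling
give
$$
\int_{\rm cell}|u|^2\leq{\rm const}\cdot\epsilon_j^2
\int_{\rm cell}\big(|\nabla^0u|^2+|u|^2\big).
$$
Together with the $L^4$ bound on the remainder, this shows that $u_j\to0$ in
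$L^2(K)$. Outside $K$ a subsequence converges as before. The limit $u$ vanishes
on $K$, and $|u|$ lies in the Sobolev space of $C$, so $u$ has zero boundary
values. Sections supported in $C-K$ are admissible test sections for every $j$.
Hence $u$ solves the Dirichlet problem.
\eop

\subnumero{Cyclic coverings}

Fix a very ample line bundle $M$ on $C$. Let $\Bb_N\subset H^0(C,M^N)$ be the
set of sections with simple zeros. It is Zariski open, so it is connected. For
$f\in\Bb_N$ let $C_f\to C$ be the smooth cyclic covering $w^N=f$, and let
$L_f^k$, $0\leq k<N$, be its rank one local systems. The problem for the
pullback of $F$ to $C_f$ is the direct sum of the problems on $C$ twisted by the
$L_f^k$. Indeed, $\bb$ is conformally invariant and points have capacity zero.

For $N$ even, $L_f^{N/2}$ is the sign local system of the double covering
$w^2=f$. The remaining characters $k\neq0$ come in conjugate pairs, which
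contribute real eigenvalues with even multiplicity. So in the nondegenerate
case,
\begin{equation}\label{product}
{\rm sign}(C_f,F)={\rm sign}(C,F)\cdot{\rm sign}(C,F\otimes L_f^{N/2}).
\end{equation}

\begin{lemma}\label{generic}
The set of $f\in\Bb_N$ for which $F\otimes L_f^k$ is degenerate is a real
analytic subset. For $k=N/2$ the sign is locally constant on its complement. If
$F$ itself is nondegenerate, the subset is nowhere dense.
\end{lemma}
{\em Proof:}
Near $f_0$ the zeros $z_i(f)$ vary holomorphically. Identify the punctured
curves by diffeomorphisms $z\mapsto z+\chi(z)(z_i(f)-z_i(f_0))$, where $\chi$ is
a cutoff function in a small disc. On these discs use the frames of Lemma
\ref{analytic}, and a metric which is constant in them. We obtain Fredholm forms
on a fixed Hilbert space, depending real analytically on $f$. Locally, the
degeneracy locus is then the zero set of a finite determinant. This proves the
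first two statements.

Let $f$ tend to $s^N$, where $s$ is a nonzero section of $M$. Then $L_f^k$ is
trivial outside shrinking neighborhoods of the zeros of $s$. If $F$ is
nondegenerate, Lemma \ref{branch} (ii) shows that the analytic subset is proper.
As $\Bb_N$ is connected, it is nowhere dense.
\eop

\begin{proposition}\label{signs}
Under the hypothesis of Lemma \ref{holes}, for every large even $N$ there are
$f_+,f_-\in\Bb_N$ such that $F\otimes L_{f_\pm}^{N/2}$ is nondegenerate of sign
$\pm1$. Consequently $F\otimes L_f^{N/2}$ is degenerate for some $f\in\Bb_N$.
\end{proposition}
{\em Proof:}
By Lemmas \ref{holes} and \ref{branch} (i), each sign is attained by some double
covering. Write it as $w^2=f_0$, where $f_0$ is a section of $M_0^2$ with simple
zeros, for some line bundle $M_0$. For large even $N$ the bundle
$M_1=M^{N/2}\otimes M_0^{-1}$ is very ample. Take a general section $s$ of $M_1$
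and a general section $s'$ of $M_1^2$. For small $\epsilon\neq0$,
$$
f:=f_0\,(s^2+\epsilon s')\in\Bb_N .
$$
Outside a neighborhood of the zeros of $s$, which shrinks with $\epsilon$, the
coverings $w^2=f$ and $w^2=f_0$ are isomorphic. By Lemma \ref{branch} (ii) they
give the same sign when $\epsilon$ is small. The last statement follows because
$\Bb_N$ is connected.
\eop

\numero{Purity implies polarizability}

We now prove Theorem B, in the following form. A {\em tensor space} of $E$ is a
variation $T=E^{\otimes k}\otimes\Eb{}^{\otimes l}$.

\begin{theorem}\label{converse}
For a variation $E$ on a smooth projective variety $X$, the following are
equivalent.

{\rm (a)} $E$ is polarizable.

{\rm (b)} Every tensor space of $E$ has pure cohomology on every smooth
projective curve mapping to $X$.

\noindent
If $\dim X\geq2$ they are also equivalent to each of the following.

{\rm (c)} Every tensor space of $E$ has pure cohomology on every smooth
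projective curve contained in $X$.

{\rm (d)} For every tensor space $T$ and every Zariski open $U\subset X$, the
filtered sheaves $\Hh^i(U,T)$ are mixed twistor structures.

\noindent
If $E$ is semisimple, it suffices to take $T=E\otimes\Eb$ in {\rm (b)},
{\rm (c)} and {\rm (d)}.
\end{theorem}

Condition (a) implies the others by Simpson's theorem, and (b) implies (c). We
may suppose $\dim X\geq1$. By a {\em test curve} we mean a smooth projective
curve contained in $X$ if $\dim X\geq2$, and either $X$ or a branched double
covering of $X$ if $\dim X=1$.

\subnumero{From open subsets to curves}

We show that (d) implies (c). Taking $U=X$ shows that $T$ has pure cohomology on
$X$. Let $C\subset X$ be a smooth curve, of codimension $e$, and compactify
$U=X-C$ by blowing up $C$. The blow-up and projective bundle formulas hold for
twistor complexes with coefficients pulled back from $X$, since they hold in
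each fiber over $\pp^1$. They turn the residue sequence into the Gysin sequence
$$
\Hh^i(X,T)\to\Hh^i(U,T)\to\Hh^{i+1-2e}(C,T)(2e)\to\Hh^{i+1}(X,T)
\to\Hh^{i+1}(U,T).
$$
The image of the first map is $W_i$, and its cokernel is $Gr^W_{i+1}$, which is
pure of weight $i+1$ by (d). The last map has source and image pure of weight
$i+1$, so its kernel is too. The middle term is thus an extension of two bundles
pure of weight $i+1$. Hence $T$ has pure cohomology on $C$.

\subnumero{Simple variations}

\begin{proposition}\label{simple}
Let $G$ be a simple variation on $X$. Suppose that on every test curve, all
harmonic sections of $G\otimes\Gb$ are parallel. Then $G$ is polarizable.
\end{proposition}
{\em Proof:}
Suppose $G$ is not polarizable. If $X$ is a curve, Propositions \ref{perron} and
\ref{signs} give a branched double covering with a nonzero anti-invariant
harmonic section of $G\otimes\Gb$. This section vanishes at the ramification
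points, so it is not parallel, a contradiction.

Now let $\dim X\geq2$. If $G\otimes\Gb$ has no nonzero parallel section, put
$F=G\otimes\Gb$. Otherwise, by Schur's lemma, the parallel sections are the
multiples of one invertible hermitian $q_1$. Then $G\otimes\Gb=\one\oplus F$,
where $F$ is defined by $\tr(q_1^{-1}q)=0$. In both cases $F$ is a real
variation with no nonzero parallel section.

Apply Lemma \ref{lefschetz} repeatedly. We obtain a smooth surface $S\subset X$
and a very ample line bundle $M$ on $S$ with the following property. On every
smooth curve in $|M^N|$, for any $N\geq1$, the variation $G$ is simple and not
polarizable, and $F$ has no nonzero parallel section. By hypothesis $F$ is then
nondegenerate on all of these curves. The smooth members of $|M^N|$ form a
connected family, so {\em the sign of $F$ is the same on all smooth members of
$|M^N|$}.

Fix a smooth curve $C=\{s=0\}$ in $|M|$. Take $N$ even, large enough for
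Proposition \ref{signs}, and such that $H^0(S,M^N)\to H^0(C,M^N)$ is surjective.
By Propositions \ref{perron} and \ref{signs}, both signs occur for
$G\otimes\Gb\otimes L_f^{N/2}$. The summand $\one\otimes L_f^{N/2}$, if present,
is coercive, so both signs occur for $F\otimes L_f^{N/2}$. By Lemma
\ref{generic} we can choose $f_+$ and $f_-$ realizing them, with all of the
$F\otimes L^k_{f_\pm}$ nondegenerate. By (\ref{product}), $F$ is nondegenerate
on $C_{f_+}$ and $C_{f_-}$, with opposite signs.

It remains to move these coverings into $S$. Lift $f=f_\pm$ to a section
$\widetilde f$ on $S$. In the total space of $M$, with fiber coordinate $w$,
consider the equations
$$
s=\epsilon w,\qquad w^N=\widetilde f .
$$
They define a proper family of curves mapping to $S$, with parameter $\epsilon$.
For $\epsilon=0$ they cut out $C_f$ transversally, so the family is smooth near
$\epsilon=0$. For $\epsilon\neq0$ the curve maps isomorphically onto the member
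$\{s^N=\epsilon^N\widetilde f\}$ of $|M^N|$. Taking $\epsilon$ small gives two
smooth members of $|M^N|$ on which $F$ has opposite signs. This is a
contradiction.
\eop

Together with Lemma \ref{harmonic}, this proves the theorem for semisimple $E$.
It uses only $T=E\otimes\Eb$, since this contains $G\otimes\Gb$ for each simple
summand $G$.

\subnumero{Extensions}

Suppose now that all tensor spaces of $E$ have pure cohomology on test curves.
By Lemma \ref{harmonic}, on a test curve, harmonic sections of any subvariation
of a tensor space are parallel.

Let $G\subset E$ be the largest polarizable subvariation, and let $r\geq0$ be
its rank. Suppose $G\neq E$, and choose $G\subset E'\subset E$ with $G'=E'/G$
simple. We have $G'\otimes\det G\subset\bigwedge^{r+1}E$. Since $G$ is
polarizable, $(\det G)^{-1}\cong\det\Gb\subset\bigwedge^r\Eb$. So $G'$ embeds in
a tensor space, and hence so does $G'\otimes\overline{G'}$. By Proposition
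\ref{simple}, $G'$ is polarizable.

It follows that $\Hom(G',E')\cong E'\otimes\overline{G'}$ also embeds in a
tensor space. Restrict to a test curve $C$ from which parallel sections of this
variation extend to $X$. Such a curve exists by Lemma \ref{lefschetz}, or is $X$
itself. Let $u$ be a smooth section over $C$ lifting the identity of $G'$. Then
$D''u$ takes values in the polarizable variation $J=\Hom(G',G)$.

On $J$ the operator $P$ is self-adjoint, and its kernel consists of the parallel
sections. So the image of $D'D''$ on $A^0(C,J)$ is the annihilator of the
parallel sections of $J^{\ast}$. By Stokes' theorem $D'(D''u)$ lies in this
annihilator. We may therefore correct $u$ by a section of $J$ to make it
harmonic.

Then $u$ is parallel, and it extends to a morphism $G'\to E'$ on $X$ which
splits the extension. Thus $E'\cong G\oplus G'$ is polarizable, contrary to the
choice of $G$. This completes the proof of Theorem \ref{converse}.
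\eop

Applying the theorem to graded pieces gives the following.

\begin{corollary}
Consider a class of VMTS on a smooth projective variety $X$ which is closed
under the $Gr^W_k$, tensor product and conjugation. Suppose the conclusion of
Simpson's theorem holds for its members on all smooth projective curves mapping
to $X$, or, if $\dim X\geq2$, on all Zariski open subsets of $X$. Then every
member of the class is graded-polarizable.
\end{corollary}
\eop

\subnumero{The Hodge case}

A complex variation of Hodge structure, with no polarization assumed, is a
variation with a $\nabla$-invariant grading $V=\bigoplus V^p$ for which $\theta$
has degree $-1$ and $\beta$ has degree $1$. Its twistor complex is the Rees
complex of the two Hodge filtrations. So pure cohomology means that both
Hodge-de Rham spectral sequences degenerate at $E_1$, and that the two
filtrations define Hodge structures of the expected weights.

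\begin{corollary}
A complex variation of Hodge structure $V$ on a smooth projective variety $X$ is
polarizable if and only if every $V^{\otimes k}\otimes\overline V{}^{\otimes l}$
has pure cohomology on every smooth projective curve mapping to $X$.
\end{corollary}
{\em Proof:}
The usual conjugate of $V$ is isomorphic to the conjugate of \S 1, by the signs
$(-1)^p$. So we only have to turn a polarization $h$ in the sense of \S 1 into
one for which the $V^p$ are orthogonal. Let $\zeta\in U(1)$ act on $V^p$ by
$\zeta^p$. This action preserves $\nabla$, and it multiplies $\theta$ and
$\beta$ by conjugate scalars. Hence the translates of $h$ are polarizations, and
their average is the required metric.
\eop

{\em Remark:} Theorem \ref{converse} needs projectivity. Let $X$ be a complex
torus of dimension $n\geq2$ whose proper subvarieties are finite sets. Take $E$
of rank one with $\theta=\beta=0$ and $\nabla=d+\alpha$, where $\alpha$ is a
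very general constant real form. Then $E$ is not polarizable. For $k+l>0$ the
tensor space $T$ is nontrivial as a flat, a holomorphic and an antiholomorphic
line bundle, so $\Hh^i(X,T)=0$ for all $i$. Removing points only adds a bundle
pure of weight $2n$ in degree $2n-1$. Thus (d) holds.

{\em Remark:} For $n=1$ the angle $\pi/n$ in the rank one example of \S 2 is
optimal. Indeed, for $c<0$ the variation is real and
$\rho P=\partial_x^2+\partial_y^2+4|c||a|^2$. The largest eigenvalue of this
operator is simple and positive. By Proposition \ref{signs} and Lemma
\ref{harmonic} the cohomology is impure on some double covering.

{\em Questions:} What is the optimal angle for $n\geq2$? Suppose a simple
variation has pure cohomology on every smooth projective variety mapping to $X$,
with no bound on the dimension. Is it a rescaling of a polarizable variation?

\begin{thebibliography}{99}

\bibitem{BBT} B. Bakker, Y. Brunebarbe, J. Tsimerman. The linear Shafarevich
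conjecture for quasiprojective varieties and algebraicity of Shafarevich
morphisms. arXiv:2408.16441.

\bibitem{CM} D. Cioranescu, F. Murat. Un terme \'etrange venu d'ailleurs.
{\em Coll\`ege de France Seminar II}, Pitman (1982).

\bibitem{Deimling} K. Deimling. {\em Nonlinear Functional Analysis}. Springer
(1985).

\bibitem{Weil2} P. Deligne. La conjecture de Weil II. {\em Publ. Math. IHES}
{\bf 52} (1980).

\bibitem{EHK} D. Evans, R. H\o egh-Krohn. Spectral properties of positive maps
on $C^{\ast}$-algebras. {\em J. London Math. Soc.} {\bf 17} (1978).

\bibitem{GNPP} F. Guill\'en, V. Navarro Aznar, P. Pascual Gainza, F. Puerta.
{\em Hyperr\'esolutions cubiques et descente cohomologique}. Lecture Notes in
Math. {\bf 1335} (1988).

\bibitem{Hamilton} R. Hamilton. Four-manifolds with positive curvature operator.
{\em J. Diff. Geom.} {\bf 24} (1986).

\bibitem{Heller} L. Heller, S. Heller. Higher solutions of Hitchin's
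self-duality equations. {\em J. Integrable Systems} {\bf 5} (2020).

\bibitem{Kostant} B. Kostant. Lie algebra cohomology and the generalized
Borel-Weil theorem. {\em Ann. of Math.} {\bf 74} (1961).

\bibitem{MTM} T. Mochizuki. {\em Mixed Twistor ${\cal D}$-Modules}. Lecture
Notes in Math. {\bf 2125} (2015).

\bibitem{MochL2} T. Mochizuki. $L^2$-complexes and twistor complexes of tame
harmonic bundles. arXiv:2204.10443.

\bibitem{Pridham1} J. Pridham. Real non-abelian mixed Hodge structures for
quasi-projective varieties: formality and splitting. arXiv:1104.1409.

\bibitem{Pridham2} J. Pridham. Analytic non-abelian Hodge theory.
arXiv:1212.3708.

\bibitem{RauchTaylor} J. Rauch, M. Taylor. Potential and scattering theory on
wildly perturbed domains. {\em J. Funct. Anal.} {\bf 18} (1975).

\bibitem{Sabbah} C. Sabbah. {\em Polarizable Twistor ${\cal D}$-Modules}.
Ast\'erisque {\bf 300} (2005).

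\bibitem{HBLS} C. Simpson. Higgs bundles and local systems. {\em Publ. Math.
IHES} {\bf 75} (1992).

\bibitem{SantaCruz} C. Simpson. The Hodge filtration on nonabelian cohomology.
{\em Proc. Sympos. Pure Math.} {\bf 62}, Part 2 (1997).

\bibitem{MTS} C. Simpson. Mixed twistor structures. arXiv:alg-geom/9705006.

\bibitem{Zucker} S. Zucker. Hodge theory with degenerating coefficients:
$L_2$ cohomology in the Poincar\'e metric. {\em Ann. of Math.} {\bf 109} (1979).

\end{thebibliography}

\end{document}
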